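\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{term}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathscr C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Large hyperbolic circles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corso and Ravotti found the asymptotic expansion of the average of a Sobolev function along an expanding circle arc in a compact quotient of $\SL_2(\R)$. We give a short proof of their theorem, with the same dependence of the constants. It consists of one integration by parts, two integrations in time and one application of the Cauchy--Schwarz inequality. Mixing, Weyl's law and the classification of unitary representations are not needed. A variant of the last step lowers the required Sobolev order from $s>11/2$ to $s>7/2$.
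\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Growing circles on hyperbolic surfaces}

A circle with fixed centre and growing radius spreads evenly over a compact hyperbolic surface, and its outward normal vectors spread evenly over the unit tangent bundle. This goes back to Margulis~\cite{Margulis}. Randol~\cite{Randol} obtained an exponential rate for spheres in compact hyperbolic manifolds. Corso and Ravotti~\cite{CR} then established an asymptotic expansion, valid on the unit tangent bundle and for every arc of the circle. The aim of this note is to prove their theorem as directly as possible.

\subsubsection*{The spectral method}
Ratner~\cite{Ratner} observed that the Casimir operator yields an ordinary differential equation in the time of the geodesic flow. Burger~\cite{Burger} applied this idea to horocycle averages, and it was developed further by Str\"ombergsson~\cite{Str}, Edwards~\cite{Edw,Edw2} and Ravotti~\cite{Rav}. It underlies the proof in~\cite{CR}, and also ours.

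\subsubsection*{Related expansions}
For positive Casimir eigenvalues, an expansion of the same form follows from the work of Bufetov and Forni~\cite{BF}, which rests on the classification of horocycle-invariant distributions by Flaminio and Forni~\cite{FF}. Corso~\cite{Corso} used Ratner's method to extend the result of~\cite{CR} to other homogeneous curves. Deng and Sun~\cite{DS} recently obtained expansions to arbitrary order for spherical averages with a smooth density on compact quotients of $\SO(n,1)^\circ$, by means of an iteration scheme and Weyl-type estimates.

\subsection{The setup: circle arcs in compact quotients of $\SL_2(\R)$}

Let $\Gamma<\SL_2(\R)$ be a cocompact lattice, and let $\vol$ be the invariant probability measure on $M=\Gamma\backslash\SL_2(\R)$. The matrices
\[
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
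\Theta=\frac{U-V}{2},\quad Y=-\frac{U+V}{2}
\]
act as vector fields on $M$. The geodesic flow is $\phi^X_t(p)=p\exp(tX)$, and the rotation flow is $r_\sigma(p)=p\exp(\sigma\Theta)$. Given $\theta\in(0,4\pi]$, we study the arc averages
\[
A_tf(p)=\frac1\theta\int_0^\theta f\circ\phi^X_t\circ r_\sigma(p)\dd\sigma ,
\]
which are denoted by $k_{f,\theta}(p,t)$ in~\cite{CR}.

The Casimir operator and the Laplacian are
\[
\square=-X^2+X-UV,\qquad \Delta=\square-2\Theta^2 .
\]
The Sobolev space $W^s=W^s(M)$ carries the norm $\norm{f}_{W^s}=\norm{(1+\Delta)^{s/2}f}_{L^2}$. For $s>k+3/2$, we write $C_{k,s}$ for the norm of the embedding $W^s\hookrightarrow\cC^k(M)$. We set $\norm{f}_{\cC^1}=\norm{f}_\infty+\norm{\nabla f}_\infty$, for the metric in which $X,Y,\Theta$ are orthonormal. Another left-invariant metric would only alter numerical constants.

For $\mu\in\Spec(\square)$, let $\nu\in\R_{\ge0}\cup i\R_{>0}$ be determined by $1-\nu^2=4\mu$. When $\mu>0$, put
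\[
\bigl(u^+_\mu(t),\,u^-_\mu(t)\bigr)=
\begin{cases}
\bigl(e^{-t/2}\cos(\tfrac{\Im\nu}{2}t),\ e^{-t/2}\sin(\tfrac{\Im\nu}{2}t)\bigr)&\text{if }\mu>1/4,\\[3pt]
\bigl(e^{-t/2},\ te^{-t/2}\bigr)&\text{if }\mu=1/4,\\[3pt]
\bigl(e^{-\frac{1+\nu}{2}t},\ e^{-\frac{1-\nu}{2}t}\bigr)&\text{if }0<\mu<1/4.
\end{cases}
\]
Sums indexed by $\mu$ always run over distinct elements of $\Spec(\square)$.

\subsection{The asymptotic expansion}

The following is the main theorem of~\cite{CR}.

\begin{thm}[{\cite[Thm.~1.8]{CR}}]\label{thm:main}
There is a constant $C_{\Spec}$, depending only on the set $\Spec(\square)$, with the following property. Let $\theta\in(0,4\pi]$, $s>11/2$ and $f\in W^s(M)$. Then there are continuous functions $D^\pm_{\theta,\mu}f\colon M\to\C$, indexed by the positive Casimir eigenvalues, such that
\begin{equation}\label{eq:coeff}
\sum_{\mu>0}\bigl(\norm{D^+_{\theta,\mu}f}_\infty+\norm{D^-_{\theta,\mu}f}_\infty\bigr)\le\frac{C_{\Spec}\,C_{1,s-3}}{\theta}\norm{f}_{W^s}
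\end{equation}
and, for all $p\in M$ and $t\ge1$,
\begin{equation}\label{eq:expansion}
A_tf(p)=\int_Mf\dd\vol+\sum_{\mu>0}\bigl(u^+_\mu(t)D^+_{\theta,\mu}f(p)+u^-_\mu(t)D^-_{\theta,\mu}f(p)\bigr)+\mathcal R_\theta f(p,t),
\end{equation}
where
\begin{equation}\label{eq:remainder}
|\mathcal R_\theta f(p,t)|\le\frac{C_{\Spec}\,C_{1,s-3}}{\theta}\norm{f}_{W^s}\,(t+1)e^{-t}.
\end{equation}
\end{thm}

If the constant is allowed to depend on $\Gamma$, the same argument requires two derivatives fewer.

\begin{thm}\label{thm:low}
Let $f\in W^s(M)$. Suppose that $s>7/2$, or that $s>5/2$ and $\Theta f=0$. Then the conclusion of Theorem~\ref{thm:main} holds with $C_{\Spec}\,C_{1,s-3}$ replaced by a constant depending only on $\Gamma$ and $s$.
\end{thm}

\begin{rmk}
For $\Theta f=0$, the threshold in~\cite[Thm.~1.12]{CR} is $s>9/2$. The expansion for arbitrary translates of a circle~\cite[Thm.~1.21]{CR} follows as it does there: write $g=k_1\exp(tX)k_2$ with $k_1,k_2\in\SO_2(\R)$, and apply~\eqref{eq:expansion} with $\theta=4\pi$ to $p\mapsto f(pk_2)$. The finer regularity of the coefficients of a joint eigenfunction of $\square$ and $\Theta$, considered in~\cite[Thm.~1.6]{CR}, is not part of Theorem~\ref{thm:main} and is not discussed here.
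\end{rmk}

\subsection{Outline of the proof and plan of the note}

Section~\ref{sec:prelim} contains the preliminaries. The proof then has three steps, which compare with those of~\cite{CR} as follows.

In Section~\ref{sec:ode} we derive the differential equation. In~\cite{CR} this takes two integrations by parts and is done for joint eigenfunctions of $\square$ and $\Theta$. Once the Casimir operator is ordered as $-X^2-X-VU$, one integration by parts is enough, and it applies to every Casimir eigenfunction. This step is modelled on the horocycle computation in~\cite[Prop.~8]{Rav}. For smooth densities, an equivalent identity is contained in the Iwasawa-coordinate formula of~\cite[Sec.~2]{DS}.

In Section~\ref{sec:eigen} we extract the asymptotics. In~\cite{CR} the Cauchy problem is solved explicitly and five ranges of $\mu$ are estimated separately. We factor the equation into two of first order, a classical device (cf.~\cite{Edw}), and integrate twice. The estimates then depend only on whether $\mu$ is positive. The mean ergodic theorem identifies the constant term, in place of the argument by mixing and Fourier expansion in~\cite{CR}.

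In Section~\ref{sec:sum} we sum over the spectrum. The double series of~\cite{CR}, controlled there by Weyl's law and the list of discrete series, becomes the single series $\sum_\mu(1+|\mu|)^{-2}$. This completes the proof of Theorem~\ref{thm:main}. For Theorem~\ref{thm:low} we replace this series by a translation argument, which loses no derivatives.

\begin{term}
We write $a\ll b$ if $a\le Cb$ for an \emph{absolute} constant $C$.
\end{term}

\section{Preliminaries}\label{sec:prelim}

We use two classical results without proof.
\begin{itemize}
\item[(a)] \emph{Elliptic theory on a compact three-manifold} \cite[Chaps.~4, 5]{Taylor}. The space $L^2(M)$ is the orthogonal sum of the eigenspaces of $\Delta$, which are finite-dimensional and consist of smooth functions. The spaces $W^s$ are the usual Sobolev spaces, and $W^s\hookrightarrow\cC^k(M)$ for $s>k+3/2$.
\item[(b)] \emph{Ergodicity of the geodesic flow} \cite[Chap.~III]{BM}. By von Neumann's theorem, this means that $\frac1T\int_0^Th\circ\phi^X_t\dd t\to\int_Mh\dd\vol$ in $L^2(M)$ as $T\to\infty$, for every $h\in L^2(M)$.
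\end{itemize}

\subsection{Casimir components and Sobolev norms}

The brackets $[X,U]=U$, $[X,V]=-V$ and $[U,V]=2X$ give
\begin{equation}\label{eq:algebra}
\square=-X^2-X-VU=-X^2-Y^2+\Theta^2,\qquad \Theta U=U\Theta+X .
\end{equation}
The operator $\square$ commutes with $X,Y,\Theta$ and with right translations. Thus $\Delta$, $\square$ and $i\Theta$ are commuting symmetric operators on $\cC^\infty(M)$. By~(a), there is an orthonormal basis $(\psi_j)$ of $L^2(M)$, made of smooth functions, with
\[
\Delta\psi_j=\lambda_j\psi_j,\qquad\square\psi_j=\mu_j\psi_j,\qquad\Theta\psi_j=im_j\psi_j .
\]
Setting $a_j=\norm{X\psi_j}^2_{L^2}+\norm{Y\psi_j}^2_{L^2}$, we have $\lambda_j=a_j+m_j^2$ and $\mu_j=a_j-m_j^2$. Hence $|\mu_j|\le\lambda_j$ and $m_j^2\le\lambda_j$.

Let $H_\mu$ be the closed span of the $\psi_j$ with $\mu_j=\mu$, and let $f_\mu$ be the projection of $f$ onto $H_\mu$. A function $h\in\cC^2(M)$ lies in $H_\mu$ exactly when $\square h=\mu h$, as one sees by pairing with the $\psi_j$. The formula $\norm{f}^2_{W^s}=\sum_j(1+\lambda_j)^s|\langle f,\psi_j\rangle|^2$ shows that the decomposition $f=\sum_\mu f_\mu$ is orthogonal in every $W^s$, and that
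\begin{equation}\label{eq:sobolev}
\norm{\Theta f}_{W^{s-1}}\le\norm{f}_{W^s},\qquad
\norm{f_\mu}_{W^{s-2}}\le(1+|\mu|)^{-1}\norm{f_\mu}_{W^s}.
\end{equation}

\subsection{A summability property of the spectrum}

The next lemma is standard. Its short proof uses the lowering operator of Bargmann~\cite{Bargmann}.

\begin{lem}\label{lem:Z}
The sum $Z=\sum_\mu(1+|\mu|)^{-2}$ over the distinct eigenvalues of $\square$ is finite.
\end{lem}

\begin{proof}
Given $\mu$, choose a smooth $\psi\ne0$ with $\square\psi=\mu\psi$ and $\Theta\psi=im\psi$, with $|m|$ minimal. This is possible because $r_{4\pi}$ is the identity, which forces $m\in\frac12\Z$. Replacing $\psi$ by $\bar\psi$ if necessary, assume $m\ge0$. The operator $E=X+iY$ satisfies
\[
\Theta E=E(\Theta-i),\qquad\square=-(X-iY)E-i\Theta+\Theta^2 .
\]
If $m\ge1$, minimality gives $E\psi=0$, whence $\mu=m-m^2$. These eigenvalues contribute a finite amount to $Z$.

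Otherwise $m\in\{0,\frac12\}$, so that $\mu$ or $\mu+\frac12$ is one of the $\lambda_j$. It therefore suffices to bound $\sum_j(1+\lambda_j)^{-2}$. For each $p\in M$, the sum $\sum_j(1+\lambda_j)^{-2}|\psi_j(p)|^2$ is the squared norm of evaluation at $p$ on $W^2$, so it is at most $C_{0,2}^2$. Integrating over $p$ finishes the proof.
\end{proof}

In particular, the eigenvalues of $\square$ have no finite accumulation point and make up all of $\Spec(\square)$. We let $\delta\in(0,\frac12]$ be the largest number such that, for all $\mu\in\Spec(\square)$,
\begin{equation}\label{eq:delta}
\mu\ge\delta\ \text{ if }\mu>0,\qquad|\nu|\ge\delta\ \text{ if }\nu\ne0 .
\end{equation}
Both $Z$ and $\delta$ depend only on the set $\Spec(\square)$.

\section{Reduction to a differential inequality}\label{sec:ode}

Fix $\theta\in(0,4\pi]$. We regard $t\mapsto A_tf$ as a curve in the Banach space $\cC^0(M)$. All limits will be taken in this space, so the coefficients we construct are automatically continuous. For $f\in\cC^2(M)$, set
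\[
B(f)=\theta^{-1}\bigl(\norm{f}_{\cC^1}+\norm{\Theta f}_{\cC^1}\bigr).
\]

\begin{lem}\label{lem:ode}
Let $f\in\cC^2(M)$ satisfy $\square f=\mu f$, and let $y(t)=A_tf$. Then, for $t\ge1$,
\[
\norm{y(t)}_\infty+\norm{y'(t)}_\infty\ll B(f),\qquad
\norm{y''(t)+y'(t)+\mu y(t)}_\infty\ll B(f)\,e^{-t}.
\]
\end{lem}

\begin{proof}
We have $y'=A_t(Xf)$ and $y''=A_t(X^2f)$. Since $\theta\le4\pi$, the first bound follows. By~\eqref{eq:algebra},
\[
y''+y'+\mu y=-A_t(VUf).
\]
The curve $\sigma\mapsto\phi^X_t\circ r_\sigma(p)$ is an integral curve of the vector field
\[
\Ad_{\exp(-tX)}\Theta=\tfrac12\bigl(e^{-t}U-e^tV\bigr)=e^{-t}\Theta-(\sinh t)V .
\]
Applying the fundamental theorem of calculus to $Uf$ along this curve, we get
\[
-(\sinh t)\,A_t(VUf)=\frac{Uf\circ\phi^X_t\circ r_\theta-Uf\circ\phi^X_t}{\theta}-e^{-t}A_t(\Theta Uf).
\]
As $\Theta Uf=U\Theta f+Xf$, the right-hand side has norm $\ll B(f)$. Finally, $\sinh t\ge e^t/3$ for $t\ge1$.
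\end{proof}

\section{Asymptotics for Casimir eigenfunctions}\label{sec:eigen}

\begin{prop}\label{prop:eigen}
Let $\mu\in\Spec(\square)$, and let $f\in\cC^2(M)$ satisfy $\square f=\mu f$ and $\int_Mf\dd\vol=0$. Write $B=B(f)$.
\begin{enumerate}
\item If $\mu\le0$, then $\norm{A_tf}_\infty\ll B\,te^{-t}$ for $t\ge1$.
\item If $\mu>0$, there are $D^\pm\in\cC^0(M)$ with $\norm{D^\pm}_\infty\ll\delta^{-1}B$ such that, for $t\ge1$,
\[
\norm{A_tf-u^+_\mu(t)D^+-u^-_\mu(t)D^-}_\infty\ll\delta^{-1}B\,e^{-t}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\alpha=\frac{1-\nu}{2}$ and $\beta=\frac{1+\nu}{2}$, so that $\alpha+\beta=1$, $\alpha\beta=\mu$ and $\Re\beta\ge\frac12$. Let $y(t)=A_tf$ and $z=y'+\beta y$. By Lemma~\ref{lem:ode}, the derivative
\[
(e^{\alpha t}z)'=e^{\alpha t}(y''+y'+\mu y)
\]
has norm $\ll Be^{-t\Re\beta}$. Hence $e^{\alpha t}z(t)$ converges to some $c\in\cC^0(M)$, and differs from $c$ by $\ll Be^{-t\Re\beta}$. In other words,
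\begin{equation}\label{eq:first}
y'(t)+\beta y(t)=e^{-\alpha t}c+\rho(t),\qquad\norm{\rho(t)}_\infty\ll Be^{-t}\quad(t\ge1).
\end{equation}
It remains to integrate this equation once more.

\medskip
\emph{The case $\mu\le0$.} Here $\alpha\le0$ and $\beta\ge1$. We claim that $c=0$. If $\mu<0$, this holds because $z$ is bounded and $e^{\alpha t}\to0$. If $\mu=0$, then $c=\lim_{t\to\infty}A_th$, where $h=Xf+f$ has mean zero. Since $A_0$ is a contraction of $L^2(M)$, fact~(b) gives
\[
c=\lim_{T\to\infty}\frac1T\int_0^TA_th\dd t=\lim_{T\to\infty}A_0\Bigl(\frac1T\int_0^Th\circ\phi^X_t\dd t\Bigr)=0\quad\text{in }L^2(M).
\]
As $c$ is continuous, the claim follows. Integrating~\eqref{eq:first} from $1$ to $t$, we obtain
\[
y(t)=e^{-\beta(t-1)}y(1)+\int_1^te^{-\beta(t-\xi)}\rho(\xi)\dd\xi .
\]
Since $\beta\ge1$, this has norm $\ll B\,te^{-t}$.

\medskip
\emph{The case $\mu>0$.} Here $\Re\alpha\ge\min\{\mu,\frac12\}\ge\delta$, because either $\Re\alpha=\frac12$, or $\beta\in(0,1)$ and $\alpha=\mu/\beta$. Let $I(t)=e^{\nu t}/\nu$ if $\nu\ne0$, and $I(t)=t$ if $\nu=0$. By~\eqref{eq:first}, the derivative
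\[
\bigl(e^{\beta t}y-I(t)c\bigr)'=e^{\beta t}\rho
\]
has norm $\ll Be^{-t\Re\alpha}$. As before, we integrate from $t$ to infinity and find $d\in\cC^0(M)$ with
\begin{equation}\label{eq:second}
\norm{y(t)-e^{-\beta t}d-e^{-\beta t}I(t)c}_\infty\ll\delta^{-1}Be^{-t}\quad(t\ge1).
\end{equation}

Put $c_1=c/\nu$ if $\nu\ne0$, and $c_1=c$ if $\nu=0$. At $t=1$, equation~\eqref{eq:first} gives $\norm{c}_\infty\ll(1+|\nu|)B$, so $\norm{c_1}_\infty\ll\delta^{-1}B$ by~\eqref{eq:delta}. Then~\eqref{eq:second} at $t=1$ gives $\norm{d}_\infty\ll\delta^{-1}B$. The main term in~\eqref{eq:second} is $e^{-\beta t}d+e^{-\alpha t}c_1$ if $\nu\ne0$, and $e^{-t/2}(d+tc_1)$ if $\nu=0$. We may therefore take $(D^+,D^-)=(d,c_1)$ if $\mu\le\frac14$, and $(D^+,D^-)=(c_1+d,\,i(c_1-d))$ if $\mu>\frac14$.
\end{proof}

\section{Asymptotics for general observables}\label{sec:sum}

\subsection{Summation over the spectrum}

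Let $f$ be a continuous function whose components $f_\mu$ are of class $\cC^2$, and suppose that
\[
N(f)=\sum_\mu\bigl(\norm{f_\mu}_{\cC^1}+\norm{\Theta f_\mu}_{\cC^1}\bigr)=\theta\sum_\mu B(f_\mu)
\]
is finite. Then $\sum_\mu f_\mu$ converges uniformly to $f$, so $A_tf=\sum_\mu A_tf_\mu$. Constants belong to $H_0$. Hence $f_\mu$ has mean zero for $\mu\ne0$, and so does $f_0-\int_Mf\dd\vol$, for which $B$ is at most $2B(f_0)$. We apply Proposition~\ref{prop:eigen} to each of these functions, and let $D^\pm_{\theta,\mu}f$ be the coefficients attached to $f_\mu$. Adding up, we obtain~\eqref{eq:expansion} with
\begin{equation}\label{eq:summed}
\sum_{\mu>0}\bigl(\norm{D^+_{\theta,\mu}f}_\infty+\norm{D^-_{\theta,\mu}f}_\infty\bigr)\ll\frac{N(f)}{\delta\theta},\qquad
|\mathcal R_\theta f(p,t)|\ll\frac{N(f)}{\delta\theta}\,te^{-t}.
\end{equation}
Both theorems are thus reduced to a bound on $N(f)$.

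\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $s>11/2$, each $f_\mu$ is of class $\cC^2$ and $W^{s-3}$ embeds in $\cC^1(M)$. By~\eqref{eq:sobolev} and the Cauchy--Schwarz inequality,
\[
N(f)\le2C_{1,s-3}\sum_\mu\norm{f_\mu}_{W^{s-2}}
\le2C_{1,s-3}\sum_\mu\frac{\norm{f_\mu}_{W^s}}{1+|\mu|}
\le2C_{1,s-3}\sqrt Z\,\norm{f}_{W^s}.
\]
Now~\eqref{eq:summed} gives~\eqref{eq:coeff} and~\eqref{eq:remainder}, with $C_{\Spec}$ an absolute multiple of $\sqrt Z/\delta$.
\end{proof}

\subsection{Observables of lower regularity}

The two derivatives spent on the Cauchy--Schwarz inequality can be saved. The idea is to translate the components so that they all attain their maximum modulus at the same point, which preserves their orthogonality. The underlying fact, that evaluation functionals at different points have comparable Sobolev norms, was exploited by Bernstein and Reznikov~\cite{BR}.

\begin{lem}\label{lem:align}
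For every $r>3/2$ there is a constant $C=C(\Gamma,r)$ such that
\[
\sum_\mu\norm{h_\mu}_\infty\le C\norm{h}_{W^r}\qquad\text{for all }h\in W^r .
\]
\end{lem}

\begin{proof}
Choose $p_0\in M$ and a compact set $\Omega\subset\SL_2(\R)$ with $M=p_0\Omega$. The translations $T_gh(p)=h(pg)$ preserve each $H_\mu$. For $g\in\Omega$, their norms on $W^r$ are bounded by some $L=L(\Gamma,r)$; this follows from the chain rule for integer orders, and by interpolation in general.

For each $\mu$, pick $g_\mu\in\Omega$ and $\omega_\mu\in\C$ with $|\omega_\mu|=1$ such that $\omega_\mu h_\mu(p_0g_\mu)=\norm{h_\mu}_\infty$. Given a finite set $J$ of eigenvalues, let $\Phi=\sum_{\mu\in J}\omega_\mu T_{g_\mu}h_\mu$. The summands are orthogonal in $W^r$, so $\norm{\Phi}_{W^r}\le L\norm{h}_{W^r}$. Therefore
\[
\sum_{\mu\in J}\norm{h_\mu}_\infty=\Phi(p_0)\le C_{0,r}L\norm{h}_{W^r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
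Suppose that $s>7/2$, so that each $f_\mu$ is of class $\cC^2$. We have $N(f)\ll\sum_P\sum_\mu\norm{Pf_\mu}_\infty$, where $P$ runs over the seven operators $1$, $X$, $Y$, $\Theta$, $X\Theta$, $Y\Theta$, $\Theta^2$. Each $P$ is bounded from $W^s$ to $W^{s-2}$ and commutes with $\square$, so $Pf_\mu=(Pf)_\mu$. Lemma~\ref{lem:align} with $r=s-2$ gives $N(f)\le C(\Gamma,s)\norm{f}_{W^s}$, and~\eqref{eq:summed} concludes the argument.

If $\Theta f=0$ and $s>5/2$, then $\Theta f_\mu=0$ and $f_\mu$ lies in the $\mu$-eigenspace of $\Delta$, so it is smooth. Only the operators $1$, $X$, $Y$ occur, and the same argument applies with $r=s-1$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bargmann} V.~Bargmann, \emph{Irreducible unitary representations of the Lorentz group}, Ann.~of Math. \textbf{48} (1947), 568--640.

\bibitem{BM} M.B.~Bekka, M.~Mayer, \emph{Ergodic theory and topological dynamics of group actions on homogeneous spaces}, London Math.~Soc.~Lecture Note Ser.~269, Cambridge University Press, 2000.

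\bibitem{BR} J.~Bernstein, A.~Reznikov, \emph{Sobolev norms of automorphic functionals}, Int.~Math.~Res.~Not. \textbf{2002}, no.~40, 2155--2174.

\bibitem{BF} A.~Bufetov, G.~Forni, \emph{Limit theorems for horocycle flows}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er. \textbf{47} (2014), 851--903.

\bibitem{Burger} M.~Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math.~J. \textbf{61} (1990), 779--803.

\bibitem{Corso} E.~Corso, \emph{The distribution of dilating sets: a journey from Euclidean to hyperbolic geometry}, arXiv:2409.04611 (2024).

\bibitem{CR} E.~Corso, D.~Ravotti, \emph{Large hyperbolic circles}, arXiv:2208.07771 (2022).

\bibitem{DS} Z.~Deng, Y.~Sun, \emph{Asymptotic expansion for expanding spherical averages in real rank one}, arXiv:2601.21954 (2026).

\bibitem{Edw} S.~Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$}, Comment.~Math.~Helv. \textbf{96} (2021), 275--337.

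\bibitem{Edw2} S.~Edwards, \emph{On the equidistribution of translates of orbits of symmetric subgroups in $\Gamma\backslash G$}, preprint (2018).

\bibitem{FF} L.~Flaminio, G.~Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math.~J. \textbf{119} (2003), 465--526.

\bibitem{Margulis} G.A.~Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer Monographs in Mathematics, Springer, 2004.

\bibitem{Randol} B.~Randol, \emph{The behavior under projection of dilating sets in a covering space}, Trans.~Amer.~Math.~Soc. \textbf{285} (1984), 855--859.

\bibitem{Ratner} M.~Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam.~Systems \textbf{7} (1987), 267--288.

\bibitem{Rav} D.~Ravotti, \emph{Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner}, with an appendix by E.~Corso, arXiv:2107.02090 (2021).

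\bibitem{Str} A.~Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J.~Mod.~Dyn. \textbf{7} (2013), 291--328.

\bibitem{Taylor} M.E.~Taylor, \emph{Partial differential equations I: Basic theory}, second edition, Applied Mathematical Sciences~115, Springer, 2011.

\end{thebibliography}
}

\end{document}
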